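\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\eop}{\hspace*{\fill}$\Box$}
\begin{document}

\title{A short proof of the vanishing theorem\\ for hook Schur functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Vanishing theorems for an ample vector bundle $E$ are usually obtained by
carrying the Kodaira-Akizuki-Nakano theorem down from a flag bundle of $E$.
For Schur functors of hook shape, Nahm [Na] found a condition for the vanishing
of $H^{p,q}$ which contains those of Griffiths [Gr] and Le Potier [LeP].
Laytimi and Nahm [LN1] extended it to $H^{q,p}$. They also showed that
ampleness of a suitable Schur power of $E$ is enough, when the weight $k$ of
the hook is large.

Their proof uses line bundles on two-step flag bundles. It needs Manivel's
computation [Ma1] of the cohomology of these line bundles, which gives hooks
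when $k$ is large. It needs Bloch-Gieseker coverings to remove this restriction
for ample $E$, and the Knutson-Tao saturation theorem to show that the line
bundles are ample. For ample $E$, the later proof in [LN4] uses only Grassmann
bundles, but keeps Manivel's computation and the coverings. Chaput [Ch] extended
the method to products of hooks.

We prove the full theorem of [LN1] without these three tools. The new idea is
to replace the line bundle by a Schur power $S_JQ$ of the rank $r$ quotient
bundle on a Grassmann bundle, with $J$ as high in the dominance order as the
positivity of $E$ permits. For ample $E$ this is $\det Q\otimes S^{k-r}Q$. A few
lines of Bott's theorem show that its relative Dolbeault cohomology consists of
hooks for {\it every} $k$. In the general case one more estimate puts the other
Schur functors out of reach. The theorem then follows by taking an extremal
counterexample. This last step is a form of the induction in [LN1], to which we
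owe the idea of varying $r$ with the hook.

\section{Statement and Results}

Throughout, $X$ is a smooth compact complex variety of dimension $n$, and $E$ is
a vector bundle of rank $e$ on $X$. Fix $k=ml+s$ with $m,l\ge1$ and $0\le s<m$.
Let $I$ be the partition of $k$ with $s$ parts equal to $l+1$ and $m-s$ parts
equal to $l$.

For $0\le\alpha<k$, we write $\Gamma^\alpha_k$ for the Schur functor of the
partition $(\alpha+1,1,\dots,1)$ of $k$. It has $k-\alpha$ parts, so
$\Gamma^\alpha_kE\ne0$ exactly when $\alpha\ge\beta$, where
$$\beta=\max(0,k-e).$$
Let $\delta(x)$ be the largest integer $r$ with $\binom r2\le x$.
\medskip

{\bf Theorem 2.1} (Laytimi-Nahm [LN1, Theorem 2.2])\footnote{We read $r\alpha$
for the misprint $ra$ in [LN1].} {\bf :} {\it Assume that $S_IE$ is ample. Let
$0\le\alpha<k$, $0<p\le n$ and $r=\delta\bigl(n-p+\binom m2\bigr)$. Put
$\theta=1$ if $(\alpha,m,n-p)=(2,2,1)$, and $\theta=0$ otherwise. Assume one of
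the following:
\begin{itemize}
\item[--] $m=1$;
\item[--] $\alpha=0$ and $(r-1)k>r(n-p-1)$;
\item[--] $\alpha\ge1$ and
$(r+\alpha-2)k>(r+\alpha-1)\bigl(n-p+r\alpha+\binom\alpha2-1\bigr)+\theta$;
\item[--] $k>e+1$ and $(r+\alpha-\beta-1)k>
(r+\alpha-\beta)\bigl(n-p+r\alpha+\binom\alpha2-\binom\beta2-1\bigr)$.
\end{itemize}
Then $H^{p,q}(X,\Gamma^\alpha_kE)=H^{q,p}(X,\Gamma^\alpha_kE)=0$ whenever
\begin{equation}\label{1}
p+q-n>(r+\alpha)(e-k+\alpha)+\alpha(r-1).
\end{equation}}

For $m=1$ the hypothesis means that $E$ is ample, and this is Nahm's theorem.
If also $p=n$, the cases $\alpha=0$ and $\alpha=k-e$ are the theorems of
Le Potier and Griffiths.

We shall prove a slightly stronger statement, in which $p$ and $q$ play the same
role and $r$ is free to vary.
\medskip

{\bf Theorem 2.2 :} {\it Assume that $S_IE$ is ample. Let $0\le\alpha<k$,
$0\le p,q\le n$ and $d=n-\max(p,q)$. Let $r\ge m$ be an integer which satisfies
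{\rm(\ref{1})} and
\begin{equation}\label{2}
d<m+(m+1)+\dots+r .
\end{equation}
Then $H^{p,q}(X,\Gamma^\alpha_kE)=0$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $m=1$;
\item[\rm(b)] $r\ge k-\alpha$ and $m\alpha<k$;
\item[\rm(c)] both of the following inequalities hold:
\end{itemize}
\begin{align}
d+r\alpha+\tbinom\alpha2-\tbinom\beta2&<k,\label{3}\\
d+m\alpha-\tbinom{r-m+1}2&\le k-l.\label{4}
\end{align}}

{\bf Remark 2.3 :} The values $m=2$, $k=9$, $\alpha=0$, $n-p=8$, $r=4$ are
allowed in theorem 2.2 but not in theorem 2.1. A reader who wants only ample $E$
can skip proposition 2.5 and everything that involves the number $g$ of
section 3.
\medskip

For partitions $J,J'$ of $k$, put $\sigma_t(J)=J_1+\dots+J_t$, and write
$J\preceq J'$ if $\sigma_t(J)\le\sigma_t(J')$ for all $t$. Let $G_c(E)$ be the
Grassmann bundle of rank $c$ quotients of $E$.

The positivity hypothesis enters only through the next lemma. It is a variant
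of the dominance lemma of [LN1] (see also [LN5]). We prove it by the usual test
with Harder-Narasimhan slopes, as applied to Grassmann bundles over curves in
[B-P].
\medskip

{\bf Lemma 2.4 :} {\it Let $S_IE$ be ample, and let $J\preceq I$ have columns of
lengths $e\ge c_1\ge\dots\ge c_v$. On
$G_{c_1}(E)\times_X\dots\times_XG_{c_v}(E)$, with universal quotients $Q_u$,
the line bundle $L=\det Q_1\otimes\dots\otimes\det Q_v$ is ample.}
\medskip

{\it Proof:} The partition $I$ has at most $c_1\le e$ parts, so $S_IE\ne0$ and
$H=\det S_IE$ is ample. Choose $a\ge1$ such that $S^a(S_IE)\otimes H^{-1}$ is
globally generated. Let $C$ be a smooth projective curve mapping to the fibre
product, and pull all bundles back to $C$. Every non-zero quotient bundle of
$S_IE$ on $C$ then has slope at least $(\deg H)/a$.

Let $E_1,E_2,\dots$ be the Harder-Narasimhan factors of $E$ on $C$, in order of
increasing slope. Let $x_1\le\dots\le x_e$ be their slopes, repeated according
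to rank. Cut $(I_1,\dots,I_e)$ into consecutive blocks $I^1,I^2,\dots$ whose
lengths are the ranks of $E_1,E_2,\dots$ Then
$S_{I^1}E_1\otimes S_{I^2}E_2\otimes\cdots$ is a quotient of $S_IE$, of slope
$\sum I_tx_t$. On the other hand, by semistability of the factors, a rank $c$
quotient of $E$ has degree at least $x_1+\dots+x_c$. Hence
$$\deg L\ \ge\ \sum J_tx_t\ \ge\ \sum I_tx_t\ \ge\ (\deg H)/a,$$
where the middle inequality follows from $J\preceq I$ by partial summation.

Thus $aL-H$ is nef, in additive notation. Since $L$ is ample relative to $X$,
the class $L+bH$ is ample for large $b$. So $(ab+1)L=b(aL-H)+(L+bH)$ is
ample.\eop
\medskip

The comparison of the two sets of bounds on $k$ is pure arithmetic.
\medskip

{\bf Proposition 2.5 :} {\it Theorem 2.2 implies theorem 2.1.}
\medskip

{\it Proof:} Conditions (\ref{2})--(\ref{4}) remain true when $d$ decreases, so
we may check them with $d=n-p$. The definition of $\delta$ gives $r\ge m$ and
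(\ref{2}). We may assume $\alpha\ge\beta$ and, by (a) and (b), that $m\ge2$ and
that $r<k$ if $\alpha=0$. The last three conditions of theorem 2.1 have the
common form
$$(u-1)k>u(D-1)+\theta',\qquad u=r+\alpha-b,\qquad
D=d+r\alpha+\tbinom\alpha2-\tbinom b2,$$
with $(b,\theta')=(0,0),(1,\theta),(\beta,0)$ respectively. Here
$b\le\alpha$, and $b=0$ only if $\alpha=0$.

We get $u(k-D+1)>k$, so $k\ge D$. Also $k\ge u$, since
$D\ge r\alpha\ge u$ when $\alpha\ge1$. Therefore $k>D$, which gives (\ref{3}).

Let $B$ be the left side of (\ref{4}). Put $v=u-m\ge0$ and $\gamma=v+b$. As
$k-l\ge(m-1)k/m$, we need only $(m-1)k>m(B-1)$. Since $m(u-1)=(m-1)u+v$, this
follows from
$$(m-1)\bigl(u(D-B)+\theta'\bigr)\ge v(B-1).\eqno(*)$$
Now
$$D-B=r-m+v(\gamma+b-1)/2\ \ge\ v\gamma/2,$$
because $r-m=v$ when $b=0$. If $v\ge1$, then (\ref{2}) gives
$B-1\le m\gamma+m-2\le2(m-1)\gamma$. So $(*)$ holds if $v=0$ or $u\ge4$.

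There remains $m=2$, $u=3$, where $(*)$ reads
$3(r+\gamma-3)+\theta'\ge B-1$. For $r=3$ this follows from $B-1\le2\gamma$. For
$r=2$ we have $\gamma=\alpha=b+1\ge2$, $d\le1$ and $B=d+2\alpha$. Then $(*)$
becomes $\alpha+\theta'\ge d+2$, which holds by the definition of $\theta$.\eop

\section{Proof of theorem 2.2}

We first recall Bott's theorem and the filtration which defines the Borel-Le
Potier spectral sequence [LeP], [Dem]. Let $\pi:G=G_r(E)\to X$, with
tautological sequence $0\to K\to\pi^*E\to Q\to0$.
\medskip

{\bf Bott's theorem} ([Bo], [We, Corollary 4.1.9]) {\bf :} {\it Let
$x\in\Z^r$ and $y\in\Z^{e-r}$ be non-increasing, and put $z=(x,y)$. If the
sequence $(t-z_t)_{1\le t\le e}$ has a repeated entry, all direct images of
$S_xQ\otimes S_yK$ vanish. Otherwise let $j$ be its number of inversions and
$(t-\lambda_t)_t$ its increasing rearrangement. Then the only non-zero direct
image is $R^j\pi_*(S_xQ\otimes S_yK)=S_\lambda E$.}
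\medskip

We call $(t-z_t)_t$ the Bott sequence of $S_xQ\otimes S_yK$.

Let $J$ be a partition of $k$ with exactly $r$ parts. Split
$\Omega^i_{G/X}\otimes S_JQ$ into bundles $S_xQ\otimes S_yK$. Each summand with
a non-zero direct image gives a triple $(i,j,\lambda)$, which we call a
{\it term}. The bundle $\Omega^P_G\otimes S_JQ$ has a decreasing filtration with
quotients ${\rm gr}^p=\pi^*\Omega^p_X\otimes\Omega^{P-p}_{G/X}\otimes S_JQ$.
Since each summand has at most one non-zero direct image,
\begin{equation}\label{5}
H^N(G,{\rm gr}^p)=\bigoplus H^{p,N-j}(X,S_\lambda E),
\end{equation}
where the sum is over the terms $(i,j,\lambda)$ with $i=P-p$.

Write $\sigma_t=\sigma_t(J)$ and
$$i_0=\sum_{t\le r}(\sigma_t-t),\qquad j_0=\sum_{t<r}(\sigma_t-t),\qquad
g=\sum_{t<r}\max(J_t,2).$$
The next lemma takes the place of the computations for line bundles in [Sn] and
[Ma1].
\medskip

{\bf Lemma 3.1 :} {\it Every term satisfies one of the following:
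\begin{itemize}
\item[\rm(i)] $S_\lambda=\Gamma^\gamma_k$ for some $\gamma$, and
$(i,j)=(i_0-r\gamma-\tau,\ j_0-(r-1)\gamma-\tau)$ with $\tau\ge0$;
\item[\rm(ii)] $J$ is not a hook, $i\le i_0-g-1$ and $j\le j_0-g+1$.
\end{itemize}
If $\beta\le\gamma<J_1$, there is a term of type {\rm(i)} with this $\gamma$ and
with $\tau=0$.}
\medskip

{\it Proof:} By Cauchy's formula, $\Omega^i_{G/X}=\Lambda^i(Q^*\otimes K)$ is
the sum of the bundles $S_\kappa Q^*\otimes S_{\tilde\kappa}K$. Here $\kappa$
runs over the partitions of $i$ with at most $r$ rows and $e-r$ columns, and
$\tilde\kappa$ is the transpose. The Bott sequence of this summand begins with
the numbers $a_t=t+\kappa_{r+1-t}$. They form an arbitrary $r$-element subset
$A=\{a_1<\dots<a_r\}$ of $\{1,\dots,e\}$, and the remaining entries form its
complement $A^c$ [Mac, I (1.7)]. Note that $i=\sum(a_t-t)$, and that exactly
$a_t-t$ elements of $A^c$ are smaller than $a_t$.

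The summands of $S_xQ\otimes S_JQ$ have the form $S_{x+w}Q$, where $w$ is a
weight of $S_J\C^r$, and $w=J$ always occurs. So tensoring with $S_JQ$ replaces
the $a_t$ by an increasing sequence $a'_t=a_t-w_t$. The entries of $w$ have sum
$k$, and any $t$ of them have sum at most $\sigma_t$. In particular
$w_t\ge J_r\ge1$.

The summand gives a term exactly when no $a'_t$ lies in $A^c$. Assume this. As
$a'_t<a_t$, each $a'_t$ is either $\le0$ or one of $a_1,\dots,a_{t-1}$. In
particular $a'_1\le0$, and $a'_t\le a_{t-1}$ for $t\ge2$.

\smallskip
{\it Case 1: $r=1$ or $a'_2>0$.} This is the only case if $J$ is a hook. Indeed,
then $S_JQ=\det Q\otimes S^{k-r}Q$, and Pieri's rule gives $a'_2\ge a_1$ when
$r\ge2$.

The distinct numbers $a'_2,\dots,a'_r$ lie in $\{a_1,\dots,a_{r-1}\}$, so
$a'_t=a_{t-1}$ for $t\ge2$. With $\gamma=-a'_1$ we get
$$a_t=w_1+\dots+w_t-\gamma\le\sigma_t-\gamma,\qquad a_r=k-\gamma.$$
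The entries of the Bott sequence are $1,\dots,e$, with $k-\gamma$ replaced by
$-\gamma$. Hence $S_\lambda=\Gamma^\gamma_k$ and $j=\sum_{t<r}(a_t-t)$. This is
(i), with $\tau=\sum_{t<r}(\sigma_t-\gamma-a_t)$. For $\beta\le\gamma<J_1$, the
choice $a_t=\sigma_t-\gamma$, $w=J$ gives a term with $\tau=0$.

\smallskip
{\it Case 2: $a'_2\le0$.} Now $a'_1\le-1$, so $J_1\ge w_1\ge a_1+1\ge2$. For
$t\ge2$, the inequalities $a_2\le w_2$ and $a_t\le a_{t-1}+w_t$ give
$$a_t\le w_2+\dots+w_t\le\min(\sigma_{t-1},\sigma_t-2)=\sigma_t-\max(J_t,2).$$
Therefore $T=\sum_{1<t<r}(a_t-t)$ is at most $j_0-g+1$. Only $a'_3,\dots,a'_r$
contribute inversions, so $j\le T$. Finally
$a_1+a_r\le(w_1-1)+(k-w_1)=k-1$, so $i\le T+k-r-2$. Since $i_0=j_0+k-r$, we
obtain (ii).\eop
\medskip

For $J=(1,\dots,1)$ we have $i_0=j_0=0$, and the only term is $\Lambda^rE$, with
$i=j=0$. The filtration then gives Le Potier's isomorphism
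\begin{equation}\label{6}
H^{P,N}(G_r(E),\det Q\otimes\pi^*V)=H^{P,N}(X,\Lambda^rE\otimes V)
\end{equation}
for all vector bundles $E,V$ on $X$. It leads to a rough vanishing statement of
the kind found in [LN2] and [LN3]. Fibre products are used in the same way in
[Ma2].
\medskip

{\bf Lemma 3.2 :} {\it In the situation of lemma 2.4, let $(Z,F)$ be either
$(X,E)$ or $(G_{c_1}(E),Q)$, and let $f$ be the rank of $F$. Then
$$H^{P,N}(Z,S_JF)=0\qquad\mbox{for}\qquad P+N>\dim Z+\sum_uc_u(f-c_u).$$}

{\it Proof:} The right side is the dimension of
$Y=G_{c_1}(F)\times_Z\dots\times_ZG_{c_v}(F)$. In the first case $Y$ is the
variety of lemma 2.4. In the second it is the closed subvariety where all
quotients factor through the first one. So $L$ is ample on $Y$, and
$H^{P,N}(Y,L)=0$ for $P+N>\dim Y$ by the Kodaira-Akizuki-Nakano theorem. By $v$
applications of (\ref{6}), this group equals
$H^{P,N}(Z,\Lambda^{c_1}F\otimes\dots\otimes\Lambda^{c_v}F)$. The tensor product
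contains $S_JF$ as a direct summand.\eop
\bigskip

We can now prove the theorem. Suppose that $(\alpha,r,p,q)$ is a counterexample.
Put $R=r+\alpha$. Among the finitely many counterexamples with this value of
$R$, choose one for which $2p+r^2$ is maximal.

Since $\Gamma^\alpha_kE\ne0$, we have $\alpha\ge\beta$. In case (c), inequality
(\ref{3}) then gives $d+r\alpha<k$. So $m\alpha<k$ in all three cases, which
means $\alpha<I_1$.

Suppose that $r\ge k-\alpha$. The hook $(\alpha+1,1,\dots,1)$ is $\preceq I$, and
lemma 3.2 on $X$ gives vanishing for
$$p+q-n>(k-\alpha)(e-k+\alpha)+\alpha(e-1).$$
This is (\ref{1}) with $k-\alpha$ in place of $r$, and the right side of
(\ref{1}) is non-decreasing in $r$. We would thus have no counterexample. Hence
$r<k-\alpha\le e$, and we are in case (a) or (c).
\medskip

{\it Step 1: the choice of $J$.} Put
$$\sigma_t=\min(\sigma_t(I),\ k-r+t),\qquad0\le t\le r.$$
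This function is concave, with $\sigma_0=0$ and $\sigma_{r-1}<\sigma_r=k$. It
defines a partition $J\preceq I$ with exactly $r$ parts, and
$J_1=\min(I_1,k-r+1)>\alpha$. For $m=1$ it is a hook. For $m\ge2$ we claim that
\begin{equation}\label{7}
g\ge d+r\alpha\qquad\mbox{and}\qquad g>d .
\end{equation}
If $r=m$, then $J=I$. So $g\ge\sigma_{m-1}=k-l\ge d+m\alpha$ by (\ref{4}), and
$g\ge2(m-1)>d$ by (\ref{2}).

If $r>m$, then $g\ge\sigma_{r-1}=k-1\ge d+r\alpha$. If moreover $J_{r-1}=1$,
then $g\ge k>d$. Otherwise $\sigma_{r-2}(I)\le k-3$, which forces $r=m+1$ and
$l\ge3$. Then $g\ge3m-1>2m\ge d$ by (\ref{2}).
\medskip

{\it Step 2: a second non-zero group.} On $G=G_r(E)$ take
$$P=p+i_0-r\alpha,\qquad N=q+j_0-(r-1)\alpha.$$
By lemma 3.1 and (\ref{5}), the group $H^N(G,{\rm gr}^p)$ contains
$H^{p,q}(X,\Gamma^\alpha_kE)$, so it is not zero.

The column lengths of $J$ satisfy $\sigma_t=\sum_u\min(t,c_u)$, whence
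$\sum c_u(r-c_u)=i_0+j_0-r(k-r)$. Lemma 3.2 therefore gives $H^{P,N}(G,S_JQ)=0$
as soon as
$$p+q-n>r(e-k)+(2r-1)\alpha.$$
This holds, because the right side of (\ref{1}) is larger by
$\alpha(e-k+\alpha)\ge0$.

So $H^N(G,{\rm gr}^p)$ does not survive in the spectral sequence of the
filtration. Hence $H^{N+\epsilon}(G,{\rm gr}^{p'})\ne0$ for some $p'\ne p$, where
$\epsilon=\pm1$ is the sign of $p'-p$. By (\ref{5}) there is a term
$(i,j,\lambda)$ with
$$H^{p',q'}(X,S_\lambda E)\ne0,\qquad p'=P-i,\qquad q'=N+\epsilon-j .$$

This term is not of type (ii). For otherwise $m\ge2$, and (\ref{7}) would give
$p'-p\ge g+1-r\alpha>d$. Then $\epsilon=1$ and $q'-q\ge g-(r-1)\alpha>d$, so that
$\max(p',q')>n$.

Thus $S_\lambda=\Gamma^{\alpha+h}_k$ for some integer $h$, and
$$p'-p=rh+\tau,\qquad q'-q=(r-1)h+\tau+\epsilon,\qquad\tau\ge0 .$$
If $h\ge0$, then $p'>p$ and $\epsilon=1$. It follows that
\begin{equation}\label{8}
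\min(p'-p,\ q'-q)\ \ge\
\begin{cases}(r-1)h+1&\mbox{if }h\ge0,\\ rh&\mbox{if }h<0.\end{cases}
\end{equation}

{\it Step 3: this group is a larger counterexample.} Put $r'=r-h$, so that $R$
is unchanged. We have $r'\ge m$. Otherwise the minimum in (\ref{8}) would be at
least $(r-1)(r-m+1)+1\ge m+\dots+r>d$, and again $\max(p',q')>n$.

Consider the four numbers
$$p+\tbinom r2,\qquad q+\tbinom r2,\qquad
p+\tbinom{r+1}2,\qquad q+\tbinom{r+1}2 .$$
For $h\ge0$, each binomial coefficient drops by at most
$(r'+1)+\dots+r\le(r-1)h+1$ when $r$ is replaced by $r'$. For $h<0$, each grows
by at least $r|h|$. By (\ref{8}), none of the four numbers decreases when we pass
to $(r',p',q')$.

Conditions (\ref{1})--(\ref{4}) can be written, in this order, as
\begin{align*}
p+q+2\tbinom r2&>n+R(e-k+R-1),\\
\max(p,q)+\tbinom{r+1}2&>n+\tbinom m2,\\
\max(p,q)+\tbinom r2&>n+\tbinom R2-\tbinom\beta2-k,\\
\max(p,q)+\tbinom{r+1}2&\ge n+mR-\tbinom m2-(k-l).
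\end{align*}
The right sides do not change, and the left sides do not decrease. So
$(\alpha+h,r',p',q')$ is again a counterexample.

Now $2p+r^2$ is the sum of the first and third of the four numbers. By
maximality, neither of these two has increased. Their difference is $r$, so
$r'=r$ and then $p'=p$. This contradicts $p'\ne p$.\eop
\bigskip

Remarks: The two degree estimates in lemma 3.1 (ii) are what allows us to treat
$H^{p,q}$ and $H^{q,p}$ together, under the same bounds on $k$.

Let $M$ be a line bundle on a projective $X$ such that $S_IE\otimes M$ is ample.
The proof of lemma 2.4, with any ample $H$, shows that $L\otimes M$ is ample.
Section 3 is unaffected by the extra factor. Hence theorem 2.2 holds for
$\Gamma^\alpha_kE\otimes M$, with no use of coverings. For $m=1$ this is the main
theorem of [LN4].
\bigskip

{\bf References.}

\begin{itemize}
\item[{[B-P]}] I. Biswas, A.J. Parameswaran, {\it Nef cone of flag bundles over
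a curve}, arXiv:1302.2390.

\item[{[Bo]}] R. Bott, {\it Homogeneous vector bundles}, Ann. of Math. {\bf 66}
(1957), 203-248.

\item[{[Ch]}] P.-E. Chaput, {\it Th\'eor\`emes d'annulation et lieux de
d\'eg\'en\'erescence en petit corang}, Doc. Math. {\bf 9} (2004), 499-525.

\item[{[Dem]}] J.-P. Demailly, {\it Vanishing theorems for tensor powers of an
ample vector bundle}, Invent. Math. {\bf 91} (1988), 203-220.

\item[{[Gr]}] P.A. Griffiths, {\it Hermitian differential geometry, Chern
classes, and positive vector bundles}, in: Global Analysis (1969), 185-251.

\item[{[LN1]}] F. Laytimi, W. Nahm, {\it Vanishing theorems for products of
exterior and symmetric powers}, arXiv:math/9809064.

\item[{[LN2]}] F. Laytimi, W. Nahm, {\it A generalization of Le Potier's
vanishing theorem}, Manuscripta Math. {\bf 113} (2004), 165-189.

\item[{[LN3]}] F. Laytimi, W. Nahm, {\it A vanishing theorem}, Nagoya Math. J.
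{\bf 180} (2005), 35-43.

\item[{[LN4]}] F. Laytimi, W. Nahm, {\it A general vanishing theorem},
arXiv:1211.6283.

\item[{[LN5]}] F. Laytimi, W. Nahm, {\it Ampleness equivalence and dominance for
vector bundles}, arXiv:1706.07353.

\item[{[LeP]}] J. Le Potier, {\it Annulation de la cohomologie \`a valeurs dans
un fibr\'e vectoriel holomorphe positif de rang quelconque}, Math. Ann.
{\bf 218} (1975), 35-53.

\item[{[Mac]}] I.G. Macdonald, {\it Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\item[{[Ma1]}] L. Manivel, {\it Un th\'eor\`eme d'annulation pour les puissances
ext\'erieures d'un fibr\'e ample}, J. reine angew. Math. {\bf 422} (1991),
91-116.

\item[{[Ma2]}] L. Manivel, {\it Vanishing theorems for ample vector bundles},
Invent. Math. {\bf 127} (1997), 401-416.

\item[{[Na]}] W. Nahm, {\it A vanishing theorem for products of exterior and
symmetric powers}, preprint, Bonn, 1995.

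\item[{[Sn]}] D. Snow, {\it Cohomology of twisted holomorphic forms on Grassmann
manifolds and quadric hypersurfaces}, Math. Ann. {\bf 276} (1986), 159-176.

\item[{[We]}] J. Weyman, {\it Cohomology of vector bundles and syzygies},
Cambridge University Press, 2003.
\end{itemize}

\end{document}
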